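\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The fourth order Schr\"odinger equation with critical potentials]{The fourth order Schr\"odinger equation in three dimensions: sharp dispersive estimates for critical potentials without spectral assumptions}
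\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^1\to L^\infty$ decay rate of $e^{-itH}P_{ac}(H)$, where $H=\Delta^2+V$ on $\R^3$, for every real potential with $\int(1+|x|)|V|\,dx<\infty$. Zero energy resonances, a zero eigenvalue and embedded eigenvalues are all allowed. The free rate $|t|^{-3/4}$ holds if and only if every solution of $H\psi=0$ that vanishes at infinity is $O(|x|^{-3})$. Otherwise the rate is exactly $|t|^{-1/4}$, and the free rate is restored, without weights, by subtracting an operator of rank at most $32$. We also prove pointwise kernel bounds and estimates with a gain of up to three derivatives. The decay assumption is optimal: for potentials of size $O(|x|^{-4})$ the evolution may decay arbitrarily slowly, even if zero is regular and there are no embedded eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

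This paper concerns the long time behavior of solutions to
\[
i\partial_tu=Hu,\qquad H=\Delta^2+V,\qquad x\in\R^3,
\]
where $V$ is a real, decaying potential. Equations with fourth order dispersion arise in models of laser beam propagation, see \cite{KS}. For $V=0$, Ben-Artzi, Koch and Saut \cite{BKS} showed that the kernel of the solution operator is bounded by a multiple of
\[
\mathcal B_t(x,y):=|t|^{-\frac34}\big(1+|t|^{-\frac14}|x-y|\big)^{-1}.
\]
In particular, the free evolution maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/4})$.

The perturbed problem was treated by Erdo\u{g}an, Green and Toprak \cite[Theorem 1.1]{EGT}. Let $P_{ac}(H)$ be the absolutely continuous projection of $H$ and let $\la x\ra=(1+|x|^2)^{1/2}$. They assume that $|V(x)|\les\la x\ra^{-\beta}$ and that $H$ has no positive eigenvalues. They prove that $e^{-itH}P_{ac}(H)$ decays like $|t|^{-3/4}$ if zero is regular ($\beta>5$) or a resonance of the first kind ($\beta>7$). For resonances of the second kind ($\beta>11$) and of the third kind ($\beta>15$) they obtain the rate $|t|^{-1/4}$. After a finite rank operator is subtracted, this improves to $|t|^{-3/4}$ for the second kind. For the third kind it improves to $|t|^{-1/2}$, or to $|t|^{-3/4}$ between weighted spaces.

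We remove the assumption on positive eigenvalues, and we replace the four decay assumptions by the single condition
\begin{equation}\label{eq:V}
\int_{\R^3}\la x\ra|V(x)|\,dx<\infty .
\end{equation}
This holds when $\beta>4$. It is critical at infinity, since $\int|x||V|\,dx$ is invariant under the natural scaling $V\mapsto r^4V(r\,\cdot)$. As $H^2(\R^3)\subset L^\infty$, a potential $V\in L^1$ is form compact relative to $\Delta^2$. So $H$ is defined as a form sum on $H^2(\R^3)$, and its essential spectrum is $[0,\infty)$.

We describe the threshold through the spaces of real distributional solutions
\[
\cN_k:=\big\{\psi:\ H\psi=0,\ |\psi(x)|\les\la x\ra^{1-k}\big\},\qquad k=1,2,3,4 .
\]
In Section~\ref{sec:class} we show that these spaces are finite dimensional, that $\cN_2$ consists of all bounded solutions tending to zero at infinity, and that $\cN_3$ spans the zero eigenspace. In the terminology of \cite{EGT}, zero is regular if $\cN_1=\{0\}$, and it is a resonance of the $k$th kind if $k$ is the largest of $1,2,3$ with $\cN_k\ne\{0\}$. The decay rate is decided by the number
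\[
d:=\dim(\cN_2/\cN_4)\le 16 .
\]

\begin{theorem}\label{thm:main}
Let $V$ be real and satisfy \eqref{eq:V}. Then $H$ has no singular continuous spectrum, and it has finitely many eigenvalues in $[0,\infty)$, counted with multiplicity. For $t\neq0$ the operator $e^{-itH}P_{ac}(H)$ has a kernel $K_t(x,y)$, and the following hold.
\begin{enumerate}[i)]
\item If $d=0$, in particular if zero is regular or a resonance of the first kind, then $|K_t(x,y)|\les\mathcal B_t(x,y)$. Hence
\[
\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\frac34}.
\]
\item In all cases there is an operator $F_t$ of rank at most $2d$ such that
\[
|K_t(x,y)-F_t(x,y)|\les\mathcal B_t(x,y),\qquad |F_t(x,y)|\les\la t\ra^{-\frac14}\la x-y\ra^{-1}.
\]
\item If $d>0$, there is a nonnegative operator $\mathcal L:L^1\to L^\infty$ of rank exactly $d$ such that
\[
\lim_{t\to\pm\infty}\big\||t|^{\frac14}e^{-itH}P_{ac}(H)-e^{\mp i\pi/8}\mathcal L\big\|_{L^1\to L^\infty}=0 .
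\]
\item We have
\[
\|H^{\frac\alpha4}e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les
\begin{cases}|t|^{-\frac{3+\alpha}4}, & d=0,\ \ -3<\alpha\le3,\\[2pt]
|t|^{-\frac{3+\alpha}4}+|t|^{-\frac{1+\alpha}4}, & d>0,\ \ -1<\alpha\le 3.\end{cases}
\]
\end{enumerate}
\end{theorem}

Part iv) means that the bound holds uniformly for smooth truncations to bounded energies. Our second result shows that neither the weight in \eqref{eq:V} nor the range $\beta>4$ can be improved, even under the most favorable spectral assumptions.

\begin{theorem}\label{thm:sharp}
Let $w:[0,\infty)\to[1,\infty)$ be continuous with $w(r)=o(r)$ as $r\to\infty$. Let $\varepsilon(t)>0$ tend to zero as $t\to\infty$. There is a real potential with
\[
|V(x)|\les\la x\ra^{-4},\qquad\int_{\R^3}w(|x|)|V(x)|\,dx<\infty,
\]
such that $H$ has no eigenvalues in $[0,\infty)$, the equation $H\psi=0$ has no nonzero solution with $\la x\ra^{-2}\psi\in L^2$, and
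\[
\limsup_{t\to\infty}\ \varepsilon(t)^{-1}\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}=\infty .
\]
\end{theorem}

Weighted $L^2$ decay for $\Delta^2+V$ was first studied by Feng, Soffer and Yao \cite{FSY}. The results of \cite{EGT} have since been refined in several directions. Goldberg and Green \cite{GG} obtained time integrable weighted bounds. Li, Wan, Wang and Yao \cite{LWWY} proved estimates with the factor $H^{\alpha/4}$. The work closest to ours is that of Cheng, Huang, Huang and Zheng \cite{CHHZ}, who treat $(-\Delta)^m+V$ in low odd dimensions. In our setting, with a resonance of the $k$th kind and $\beta>9+4k$, they prove $|K_t|\les\mathcal B_t$ for $k\le1$ and $|K_t|\les\la t\ra^{1/2}\mathcal B_t$ for $k\geq2$. They also prove the first bound in iv) for $0<\alpha\le3$, $k\le1$ and $\beta>12+4k$. All of these papers exclude positive eigenvalues. This is a real restriction, since such eigenvalues occur for some $V\in C_c^\infty$, see \cite{FSWY}.

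The condition $d=0$ can be expressed through moments of $V\psi$, see Lemma~\ref{lem:class}. In that form it appears in the work of Mizutani, Wan and Yao \cite{MWY} on wave operators, and it is analogous to a condition of Goldberg \cite{Gol} for $-\Delta+V$. For rapidly decaying potentials, Cheng, Soffer, Wu and Yao \cite{CSWY} showed that weighted $L^2$ decay rates are optimal when $\cN_2\neq\cN_3$. For $-\Delta+V$, dispersive bounds with critical potentials are due to Goldberg and Schlag \cite{GS} and Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} on the line, and to Beceanu and Goldberg \cite{BG} in $\R^3$. Threshold obstructions in $\R^3$ were treated by Beceanu \cite{Bec} under additional weights. Erdo\u{g}an, Goldberg and Green \cite{EGG} handled critical potentials for $(-\Delta)^m+V$ in dimensions $2m<n<4m$, with zero regular and no embedded eigenvalues. That range does not contain the present case.

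Let $R_V(\lambda)=(H-\lambda^4-i0)^{-1}$ for $\lambda>0$. The proof of Theorem~\ref{thm:main} starts from Stone's formula
\begin{equation}\label{eq:stone}
K_t(x,y)=\frac4\pi\int_0^\infty e^{-it\lambda^4}\lambda^3E(\lambda,x,y)\,d\lambda,\qquad E(\lambda,x,y)=\im R_V(\lambda)(x,y).
\end{equation}
Each further term in an expansion of the full Birman--Schwinger operator costs more decay of $V$. We avoid this by expanding only a finite matrix, whose entries are pairings of zero energy solutions. The more singular the contribution of a solution $\psi$, the faster $\psi$ decays, and $V\psi$ turns out to have exactly as many moments as the expansion requires.

Several ingredients come from earlier work. The use of Schur complements at a threshold follows Jensen and Nenciu \cite{JN}, and the conversion of vanishing moments into powers of $\lambda$ follows \cite{EGT}. Rescaling all blocks at once, and rotating $\lambda$ by $e^{i\pi/4}$ to make the limiting matrix real, are ideas of \cite{CHHZ}. At positive energies we use a variant of Agmon's bootstrap \cite{Ag}. We then displace an embedded eigenvalue by adding its eigenprojection to $H$, as in \cite{AHS}. Theorem~\ref{thm:sharp} is proved by a category argument in the spirit of Simon \cite{Sim}.

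Section~\ref{sec:not} fixes notation, and Section~\ref{sec:free} collects estimates for the free resolvent. We expand the perturbed resolvent near zero in Section~\ref{sec:exp} and derive the low energy bounds in Section~\ref{sec:low}. Section~\ref{sec:high} treats the remaining energies and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:class} describes the spaces $\cN_k$; it does not depend on Sections~\ref{sec:exp}--\ref{sec:high}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Notation}\label{sec:not}

Implicit constants may depend on $V$, but not on $\lambda$, $t$ or the spatial variables. We write $C_b$ for the bounded continuous functions on $\R^3$, and $C_0$ for those vanishing at infinity. We fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

Let $m$ be a locally Lipschitz function of $\lambda$ with values in a Banach space, and let $g\geq0$ be independent of $\lambda$. We write $m=O_1(\lambda^ag)$ if
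\[
\|m(\lambda)\|+\lambda\|\partial_\lambda m(\lambda)\|\les\lambda^ag,
\]
where $\|\partial_\lambda m\|$ stands for the local Lipschitz constant. These bounds multiply. If an operator is $O_1(1)$ and has a uniformly bounded inverse, then the inverse is $O_1(1)$.

For scalar $m$ we write $m=O_*(\lambda^ag)$ if
\[
m(\lambda)=\int e^{i\lambda r(\omega)}m_\omega(\lambda)\,d\sigma(\omega),
\]
where $m_\omega=O_1(\lambda^a)$ uniformly in $\omega$, the function $r$ is real, and $\sigma$ is a measure of total mass $\les g$. Here $r$ and $\sigma$ may depend on the spatial variables, but not on $\lambda$. An $O_1$ bound implies the corresponding $O_*$ bound. The $O_*$ bounds are preserved by conjugation, products and integration in parameters.

\begin{defin}
A function of $(\lambda,x)$ is $\tO(\lambda^a)$ if it is both $O_1(\lambda^a)$ and $O_*(\lambda^{a-1}|x|^{-1})$. A function of $(\lambda,x,y)$ is admissible if it is both $O_1(\lambda^{-1})$ and $O_*(\lambda^{-2}|x-y|^{-1})$.
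\end{defin}

Since $|x-y|\le2\max(|x|,|y|)$, a kernel is admissible if it is $\tO(\lambda^{-1})$ in each variable, uniformly in the other. In particular, for $\lambda\le1$,
\begin{equation}\label{eq:prod}
f(\lambda,x)g(\lambda,y)\ \text{ is admissible if }\ f=\tO(\lambda^a),\ \ g=\tO(\lambda^b),\ \ a+b\ge-1.
\end{equation}

For $k\ge1$, let $\cM_k$ be the set of functions $\mu$ such that $\la z\ra^k\mu\in L^1$ and $\int z^\alpha\mu\,dz=0$ for $|\alpha|<k$. Let $\cM_0$ be the set of finite measures. Finally, we use the bilinear forms
\[
\la u,v\ra_V=\int_{\R^3}Vuv\,dx,\qquad (p,q)=\frac1{4\pi}\int_{S^2}p(\omega)q(\omega)\,d\omega .
\]

\section{The free evolution}\label{sec:free}

For $0<\arg\lambda<\pi/2$ the operator $R_0(\lambda)=(\Delta^2-\lambda^4)^{-1}$ has kernel
\[
R_0(\lambda)(x,y)=\lambda^{-1}\cF(\lambda|x-y|),\qquad \cF(p)=\frac{e^{ip}-e^{-p}}{8\pi p}.
\]
The same formula defines the boundary value for $\lambda>0$. Let $G_0(x,y)=-|x-y|/8\pi$ be the fundamental solution of $\Delta^2$. For $\lambda>0$ the operator $D(\lambda):=R_0(\lambda)-G_0$ has kernel $\lambda^{-1}\Phi(\lambda(x-y))$, where
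\[
\Phi(u)=\cF(|u|)+\frac{|u|}{8\pi}.
\]
Put $\kappa=e^{-i\pi/4}\lambda$, so that $\kappa^4=-\lambda^4$, and put $\gamma=\sqrt2/8\pi$. Then
\begin{equation}\label{eq:series}
\lambda^{-1}\Phi(\lambda u)=\gamma\Big(\kappa^{-1}+\kappa\frac{|u|^2}{3!}-\kappa^3\frac{|u|^4}{5!}-\kappa^5\frac{|u|^6}{7!}\Big)-\lambda^4\frac{|u|^5}{4\pi\cdot6!}+\sum_{j\ge8}a_j\lambda^{j-1}|u|^j
\end{equation}
for certain constants $a_j$. Set $\Phi_j=(u\cdot\nabla-j)\Phi$. The kernels of $\lambda\partial_\lambda R_0$ and $(\lambda\partial_\lambda-4)D$ are $\lambda^{-1}\Phi_1(\lambda(x-y))$ and $\lambda^{-1}\Phi_5(\lambda(x-y))$ respectively.

\begin{lemma}\label{lem:kernel}
We have $\Phi,\Phi_1\in C^4$ and $\Phi_5\in C^8$. As functions of $\lambda>0$ and $u\neq0$,
\begin{enumerate}[i)]
\item $\cF(\lambda|u|)$, $\cF'(\lambda|u|)$ and $(\nabla^n\Phi)(\lambda u)$, $2\le n\le4$, are $\tO(1)$;
\item $(\nabla^n\Phi)(\lambda u)=O_1(1)$ for $1\le n\le5$;
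\item $(\nabla^n\Phi_1)(\lambda u)=O_*(1)$ for $0\le n\le5$, and $(\nabla^n\Phi_5)(\lambda u)=O_*(1)$ for $1\le n\le8$.
\end{enumerate}
In particular, $R_0$ is admissible and $\lambda\partial_\lambda R_0=O_*(\lambda^{-1})$.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, near the origin $\Phi$ and $\Phi_1$ are sums of a smooth function and a smooth multiple of $|u|^5$. The same is true of $\Phi_5$ with $|u|^9$ in place of $|u|^5$. For $|u|\ge1$ we use the explicit formula, noting that $u\cdot\nabla-1$ annihilates $|u|$. It follows that, for $\lambda=1$, each listed function has the form $e^{i|u|}a(u)+b(u)$, where $a$, $b$, $u\cdot\nabla a$ and $u\cdot\nabla b$ are bounded. In i) all four are $O(\la u\ra^{-1})$, and in ii) we have $a=O(\la u\ra^{-1})$. The claims follow because $\lambda\partial_\lambda$ acts as $u\cdot\nabla$.
\end{proof}

For $k\ge1$ let $d\tau_k(s)=(1-s)^{k-1}ds/(k-1)!$ on $[0,1]$, and let $\tau_0$ be the unit mass at $s=1$. Let $\varphi$ be a dilate of $\Phi$, $\Phi_1$ or $\Phi_5$. Let $\mu\in\cM_k$ and $\nu\in\cM_l$, where $k,l\le4$ and $k+l$ lies in the range given for $\varphi$ in parts ii) and iii). If $\varphi$ is unbounded, we also require $\mu$ and $\nu$ to have finite first moments. Subtracting Taylor polynomials in $z$ and in $z'$, we obtain
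\begin{equation}\label{eq:taylor}
\iint\varphi(z-z')\mu(z)\nu(z')\,dz\,dz'=\iint\Big[\iint\partial_s^k\partial_{s'}^l\big(\varphi(sz-s'z')\big)\,d\tau_k(s)\,d\tau_l(s')\Big]\mu(z)\nu(z')\,dz\,dz' .
\end{equation}
The bracket is $O(|z|^k|z'|^l)$. The discontinuity of the fifth derivatives at the origin is harmless. It arises only when $k,l\ge1$, and then $z$ and $z'$ are linearly independent almost everywhere.

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:V} and let $0<\lambda\le1$.
\begin{enumerate}[i)]
\item $R_0(x,z)-R_0(x,0)=|z|\,\tO(1)$ as a function of $x$. If $u=O_1(\lambda^a)$ in $C_b$, then $R_0Vu=\tO(\lambda^{a-1})$. If in addition $\int Vu=0$, then $R_0Vu=\tO(\lambda^a)$.
\item Let $\mu\in\cM_k$ with $1\le k\le4$. Then $D\mu(x)=O_1(\lambda^{k-1})$ and $D\mu(x)-D\mu(0)=O_1(\lambda^k|x|)$. If $k\ge2$, then $D\mu=\tO(\lambda^{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
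The difference in i) equals $\int_{|x|}^{|x-z|}\cF'(\lambda s)\,ds$, so it is $O_1(|z|)$. For $|z|\le|x|/2$ it is $O_*(\lambda^{-1}|z||x|^{-1})$ by Lemma~\ref{lem:kernel} i). For $|z|>|x|/2$ the same bound holds because $R_0=O_1(\lambda^{-1})$. The rest of i) follows from $R_0(x,0)=\tO(\lambda^{-1})$ and
\[
R_0Vu(x)=R_0(x,0)\int Vu\,dz+\int[R_0(x,z)-R_0(x,0)]V(z)u(z)\,dz .
\]
For ii), Taylor's formula gives $D\mu(x)=\int\mathcal T_k(x,z)\mu(z)\,dz$, where
\[
\mathcal T_k(x,z)=\lambda^{-1}\int\partial_s^k\big(\Phi(\lambda(x-sz))\big)\,d\tau_k(s).
\]
By Lemma~\ref{lem:kernel} ii), $\mathcal T_k=O_1(\lambda^{k-1}|z|^k)$ and $\nabla_x\mathcal T_k=O_1(\lambda^k|z|^k)$. This gives the first two claims. For $k\ge2$ it remains to check that $\mathcal T_k=O_*(\lambda^{k-2}|z|^k|x|^{-1})$. When $|z|\le|x|/2$ this follows from Lemma~\ref{lem:kernel} i). When $|z|>|x|/2$, we write $\mathcal T_k$ as $\mathcal T_{k-1}$ minus the Taylor term of order $k-1$. Both are $O_1(\lambda^{k-2}|z|^{k-1})$, which suffices.
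\end{proof}

\begin{lemma}\label{lem:osc}
Let $m$ be defined on $(0,\infty)$ and vanish for large $\lambda$. Then
\[
\Big|\int_0^\infty e^{-it\lambda^4}\lambda^3m(\lambda)\,d\lambda\Big|\les g\,|t|^{\frac\theta4-1},
\]
with a constant independent of the support of $m$, in each of the following cases:
\begin{enumerate}[i)]
\item $m=O_1(\lambda^{-\theta}g)$ and $0<\theta<4$;
\item $m=O_*(\lambda^{-\theta}g)$ and $2\le\theta<4$;
\item $m=O_1(\lambda^{-\theta}g)$, $\lambda\partial_\lambda m=O_*(\lambda^{-\theta}g)$ and $-2\le\theta<4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $g=|t|=1$. The region $\lambda\le2$ contributes $O(1)$ because $\theta<4$. For i) and ii) it suffices to bound the integral over $[1,N]$ with phase $-t\lambda^4+r\lambda$ and amplitude $O_1(\lambda^{3-\theta})$, uniformly in $N$ and $r$. In case i) we have $r=0$.

On a subinterval of $[2^j,2^{j+1}]$, the supremum and the variation of the amplitude are $O(2^{j(3-\theta)})$. The derivative of the phase is monotone. It has size $\gtrsim2^{3j}$ unless $|r|\sim2^{3j}$, which happens for boundedly many $j$, and never if $r=0$. The second derivative always has size $\gtrsim2^{2j}$. By van der Corput's lemma \cite[Chapter VIII]{St}, each exceptional interval contributes $O(2^{j(2-\theta)})$ and each of the others contributes $O(2^{-j\theta})$. This proves i) and ii).

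In case iii), one integration by parts turns the integral of $e^{-it\lambda^4}\lambda^3(1-\chi)m$ into a multiple of $\int e^{-it\lambda^4}\partial_\lambda[(1-\chi)m]\,d\lambda$. The new amplitude is supported in $\lambda\geq1$ and is $\lambda^3O_*(\lambda^{-\theta-4})$. Since $\theta+4\ge2$, case ii) with exponent $2$ applies.
\end{proof}

We end this section with the resolvent identities that we need. Let $V\in L^1$ be real and let $W=V+\Pi$. Here $\Pi$ is either zero or an orthogonal projection onto the span of finitely many real, continuous, rapidly decreasing functions. The operator $R_0W$ is compact on $C_0$, because the image of the unit ball is uniformly Lipschitz and tends to zero uniformly at infinity.

Suppose that $1+R_0(\lambda)W$ is invertible on $C_0$ for $\lambda$ in an open interval. We then put
\[
r_y=R_0(\lambda)(\cdot,y),\qquad R_W(\lambda)(\cdot,y)=(1+R_0(\lambda)W)^{-1}r_y .
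\]
The map $R_0(\lambda):L^1\to C_0$ is norm continuous in $\lambda\ne0$ on the closed first quadrant. Hence $R_W$ is the continuous boundary value of the resolvent kernel of $\Delta^2+W$. It follows that $R_W$ is symmetric in $x$ and $y$. It also follows that the spectral measure of $\Delta^2+W$ is absolutely continuous over the interval, with density $\frac4\pi\lambda^3\im R_W(\lambda)(x,y)$ in the variable $\lambda$. Finally, we divide the identity
\[
R_W(\lambda)-R_W(\lambda')=(1-R_W(\lambda)W)\big(R_0(\lambda)-R_0(\lambda')\big)(1-WR_W(\lambda'))
\]
by $\lambda-\lambda'$ and use dominated convergence. This gives
\begin{equation}\label{eq:deriv}
\lambda\partial_\lambda R_W(x,y)=\iint\lambda^{-1}\Phi_1(\lambda(z-z'))\,d\nu_x(z)\,d\nu_y(z'),\qquad\nu_y=\delta_y-WR_W(\cdot,y).
\end{equation}

\section{Resolvent expansions near zero}\label{sec:exp}

In this section and the next we assume \eqref{eq:V} and $0<\lambda\le1$. We also assume $V\neq0$, since Lemma~\ref{lem:kernel} supplies all the estimates we need when $V=0$. We use the following facts from Lemma~\ref{lem:class}. If $\psi\in\cN_k$, then $V\psi\in\cM_k$, and $\psi+G_0V\psi$ is a constant $c_\psi$, which vanishes if $k\ge2$. Thus
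\begin{equation}\label{eq:Apsi}
A(\lambda)\psi=c_\psi+D(\lambda)V\psi,\qquad\text{where }A(\lambda):=1+R_0(\lambda)V .
\end{equation}
For $k\le3$, a solution $\psi\in\cN_k$ belongs to $\cN_{k+1}$ exactly when $c_\psi$ and the polynomial
\begin{equation}\label{eq:poly}
p^k_\psi(\omega)=\frac1{k!}\int(\omega\cdot z)^kV(z)\psi(z)\,dz
\end{equation}
both vanish.

\begin{lemma}\label{lem:b}
For $\psi\in\cN_2$ and $\psi'\in\cN_3$ let $q(\lambda)=\la D(\lambda)V\psi,\psi'\ra_V$. The limit
\[
b(\psi,\psi')=\lim_{\lambda\to0}\lambda^{-4}q(\lambda)
\]
exists and is real. It equals $\int\psi\psi'\,dx$ when $\psi\in\cN_3$. If moreover $\psi\in\cN_k$, $\psi'\in\cN_l$ and $n=k+l\ge6$, then
\begin{equation}\label{eq:q}
\lambda\partial_\lambda q-4q=O_*(\lambda^{n-1}),\qquad q=b(\psi,\psi')\lambda^4+O_1(\lambda^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:taylor} with orders $2$ and $3$. The fifth derivatives of the kernel of $\lambda^{-4}D(\lambda)$ are uniformly bounded. Away from the origin they converge to those of $-|u|^5/(4\pi\cdot6!)$, by \eqref{eq:series}. So the limit exists and is real, by dominated convergence.

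The same argument gives the same limit along the ray $\arg\lambda=\pi/4$, on which $\kappa>0$ and $\cF(\lambda|u|)$ decays exponentially. Let $\psi\in\cN_3\subset H^2$. Since $V\psi=-\Delta^2\psi$ and $G_0V\psi=-\psi$, on this ray we have $DV\psi=\kappa^4(\Delta^2+\kappa^4)^{-1}\psi$. Therefore
\[
\lambda^{-4}q=\int\psi'\,\Delta^2(\Delta^2+\kappa^4)^{-1}\psi\,dx\longrightarrow\int\psi\psi'\,dx .
\]
The first bound in \eqref{eq:q} follows from \eqref{eq:taylor} for $\Phi_5$ and Lemma~\ref{lem:kernel} iii). It gives $\partial_\lambda(\lambda^{-4}q)=O(\lambda^{n-6})$, and integration from zero gives the second bound.
\end{proof}

We now choose real functions $f_0,\dots,f_J$ and assign a grade $k_i$ to each.

\begin{defin}\label{def:basis}
The functions of grade $4$ form an $L^2$-orthonormal basis of $\cN_4$. Those of grade $3$ extend it to an orthonormal basis of $\cN_3$. Those of grade $2$ extend it to a basis of $\cN_2$, and they are chosen so that $b(f_i,\cdot)=0$ on $\cN_3$. Those of grade $1$ extend it to a basis $f_1,\dots,f_J$ of $\cN_1$. Finally, $f_0$ is a compactly supported continuous function with $\int Vf_0=1$, and it has grade $0$.
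\end{defin}

The choice in grade $2$ is possible because $b$ is an inner product on $\cN_3$. Note that $Vf_i\in\cM_{k_i}$ for every $i$. We write
\[
I=\{i:k_i=2\text{ or }3\},\qquad P_0(x,y)=\sum_{k_i\ge3}f_i(x)f_i(y),
\]
so that $|I|=d$. The goal of this section is the following expansion.

\begin{theorem}\label{thm:exp}
There is $\lambda_1>0$ such that $A(\lambda)$ is invertible on $C_0$ for $0<\lambda\le\lambda_1$, and
\[
R_V(\lambda)=-\lambda^{-4}P_0+R_s(\lambda)+R_a(\lambda).
\]
Here $R_a$ is admissible and
\begin{equation}\label{eq:Rs}
R_s(\lambda)(x,y)=\kappa^{-3}\sum_{i,j\in I}M_{ij}(\lambda)f_i(x)f_j(y)+\sum_{i\in I}\big[f_i(x)\eta_i(\lambda,y)+\eta_i(\lambda,x)f_i(y)\big],
\end{equation}
with $\eta_i=\tO(\lambda^{-2})$ and $M=O_1(1)$. As $\lambda\to0$, the matrix $M(\lambda)$ converges to a real, positive definite matrix $M(0)$.
\end{theorem}

We work in $\cH=L^2(\rho)$, where $d\rho=\la x\ra|V(x)|\,dx$ is a finite measure. The space $C_b$ maps boundedly into $\cH$, and $u\mapsto\la x\ra Vu$ is bounded from $\cH$ to $L^1$. The form $\la\cdot,\cdot\ra_V$ is bounded and nondegenerate on $\cH$, and $A(\lambda)$ is symmetric with respect to it. An integral operator whose kernel with respect to $\rho$ is bounded is Hilbert--Schmidt on $\cH$. This applies to $R_0V$ and to
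\begin{equation}\label{eq:T}
T(\lambda)u(x)=\int[R_0(x,z)-R_0(x,0)]V(z)u(z)\,dz .
\end{equation}
By Lemma~\ref{lem:moment} i), $T(\lambda)=O_1(1)$ as a map from $\cH$ to $C_b$. Define $T(0)$ by using $G_0$ in place of $R_0$. By dominated convergence, $T(\lambda)\to T(0)$ in the Hilbert--Schmidt norm on $\cH$.

The functions $Vf_i$ are linearly independent. So there are real functions $\theta_0,\dots,\theta_J\in C_b$ with $\la f_i,\theta_j\ra_V=\delta_{ij}$, and we may take $\theta_0=1$. Let $\Theta$ be their span and let
\[
\cH_r=\{u\in\cH:\la u,\theta\ra_V=0\text{ for all }\theta\in\Theta\}.
\]
Then $\cH=\cH_r\oplus\operatorname{span}\{f_i\}$, and $T(\lambda)=R_0(\lambda)V$ on $\cH_r$.

\begin{lemma}\label{lem:G}
For small $\lambda\geq0$ the map
\[
B(\lambda):\cH_r\oplus\Theta\to\cH,\qquad B(\lambda)(u,\theta)=u+T(\lambda)u+\theta,
\]
is invertible. For $\lambda>0$ let $\cG f$ be the first component of $B(\lambda)^{-1}f$. Then $\cG=O_1(1)$, both on $\cH$ and on $C_b$. Moreover $\cG\Theta=0$, $A\cG f-f\in\Theta$, and $\cG$ is symmetric with respect to $\la\cdot,\cdot\ra_V$.
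\end{lemma}

\begin{proof}
The operator $B(0)$ is Fredholm of index zero, and it commutes with conjugation. Suppose that $u+G_0Vu+\theta=0$ with $u\in\cH_r$ and $\theta\in\Theta$ real. For $\psi\in\cN_1$, Fubini's theorem gives
\[
\la u+G_0Vu,\psi\ra_V=\la u,\psi+G_0V\psi\ra_V=c_\psi\la u,1\ra_V=0 .
\]
Hence $\la\theta,f_j\ra_V=0$ for $j\geq1$, so $\theta$ is constant. Then $-\theta-G_0Vu$ is a bounded solution of $H\psi=0$ that represents $u$. Since $\cN_1\cap\cH_r=\{0\}$, we get $u=0$ and $\theta=0$. So $B(0)$ is invertible, and $B(\lambda)^{-1}=O_1(1)$ for small $\lambda$.

For $f\in C_b$ we represent $u=\cG f$ by the function $f-T(\lambda)u-\theta$. This gives the bound on $C_b$. The next two properties hold by definition. They imply
\[
\la\cG f,g\ra_V=\la\cG f,A\cG g\ra_V=\la A\cG f,\cG g\ra_V=\la f,\cG g\ra_V. \qedhere
\]
\end{proof}

Put $h_i=Af_i-(Af_i)(0)$. We claim that
\begin{equation}\label{eq:h}
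h_i(x)=O_1(\lambda^{k_i-1}),\qquad h_i(x)=O_1(\lambda^{k_i}\la x\ra),\qquad\|h_i\|_{\cH}=o(\lambda^{k_i-1}).
\end{equation}
For $i\ge1$ the first two bounds follow from \eqref{eq:Apsi} and Lemma~\ref{lem:moment} ii). For $i=0$ they follow from $R_0=O_1(\lambda^{-1})$ and $R_0(x,z)-R_0(0,z)=O_1(|x|)$. The third bound follows from the first two, because $\min(1,\lambda\la x\ra)\to0$ in $L^2(\rho)$.

Since $\cG$ annihilates constants, $\cG Af_i=\cG h_i$. We define $g_i=f_i-\cG h_i$. Then $Ag_i\in\Theta$, so that $\la Ag_i,u\ra_V=0$ for $u\in\cH_r$. The Schur complement of $A$ is the symmetric matrix
\begin{equation}\label{eq:S}
S_{ij}=\la Ag_i,g_j\ra_V=\la Af_i,f_j\ra_V-\la\cG h_i,h_j\ra_V .
\end{equation}
If $S$ is invertible, then so is $A$, and
\begin{equation}\label{eq:Ainv}
A^{-1}f=\cG f+\sum_{i,j}g_i\,(S^{-1})_{ij}\la g_j,f\ra_V .
\end{equation}
To see this, let $v$ denote the right side. Then $Av-f$ is orthogonal to $\cH_r$ and to every $g_j$, so it vanishes. Thus $A$ is surjective, and it has index zero.

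Let $p_0=1$, and for $i\geq1$ let $p_i$ be the polynomial \eqref{eq:poly} with $\psi=f_i$ and $k=k_i$.

\begin{lemma}\label{lem:S}
We have
\[
S_{ij}=\lambda^4\delta_{ij}\one_{\{k_i\ge3\}}+\kappa^{k_i+k_j-1}\Sigma_{ij}(\lambda),\qquad\Sigma=O_1(1).
\]
For $k_i\le k_j\le3$, the entry $\Sigma_{ij}(\lambda)$ converges as $\lambda\to0$ to
\[
\Sigma_{ij}(0)=\begin{cases}
\ \ \gamma(p_i,p_j), &(k_i,k_j)=(0,0),\ (0,2),\ (1,3),\ (3,3),\\
-\gamma(p_i,p_j), &(k_i,k_j)=(1,1),\ (2,2),\\
\ \ c_{f_j}, &(k_i,k_j)=(0,1),\\
\ \ 0, &\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $n=k_i+k_j$. By \eqref{eq:h},
\[
|\la\cG h_i,h_j\ra_V|\les\lambda^{k_j}\int|\cG h_i|\,d\rho\les\lambda^{k_j}\|h_i\|_\cH=o(\lambda^{n-1}),
\]
and the same term is $O_1(\lambda^{n-1})$. It remains to treat $\la Af_i,f_j\ra_V$.

For $i=j=0$ this is $O_1(\lambda^{-1})$. By dominated convergence it equals $\gamma\kappa^{-1}+o(\lambda^{-1})$. If $k_j\ge1$, then by symmetry and \eqref{eq:Apsi} it equals
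\[
c_{f_j}\int Vf_i\,dx+q_{ij},\qquad q_{ij}=\la DVf_i,f_j\ra_V .
\]
The first term vanishes unless $(k_i,k_j)=(0,1)$. For $n\le5$ we have $q_{ij}=O_1(\lambda^{n-1})$, by \eqref{eq:taylor} and Lemma~\ref{lem:kernel} ii). For $n\ge6$ we use \eqref{eq:q} and Definition~\ref{def:basis}. This proves the first claim.

For $n\le4$, the function $\nabla^n\Phi$ is continuous. So the limit of $\kappa^{1-n}q_{ij}$ is found by inserting the term of degree $n$ of \eqref{eq:series} in \eqref{eq:taylor}. There is no such term when $n$ is odd. When $n$ is even we use
\[
\frac{|z-z'|^n}{(n+1)!}=\frac1{4\pi}\int_{S^2}\frac{(\omega\cdot z-\omega\cdot z')^n}{n!}\,d\omega .
\]
Only the part of bidegree $(k_i,k_j)$ contributes, and it gives $(-1)^{k_j}(p_i,p_j)$. Together with the signs in \eqref{eq:series}, this yields the stated values.

For grades $(2,3)$ the limit is zero because $b(f_i,f_j)=0$. For grades $(3,3)$, note that $\Phi_5\in C^8$ has the same term of degree six as $\Phi$. The computation just made, applied to $\Phi_5$, shows that
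\[
\partial_\lambda(\lambda^{-4}q_{ij})=\lambda^{-5}(\lambda\partial_\lambda-4)q_{ij}\longrightarrow\gamma(p_i,p_j)(\kappa/\lambda)^5 .
\]
Integration from zero finishes the proof.
\end{proof}

Let $m_i=\min(k_i,5-k_i)$. Thus the grades $0,1,2,3,4$ give $m_i=0,1,2,2,1$.

\begin{lemma}\label{lem:Sinv}
For small $\lambda>0$ the matrix $S$ is invertible, and
\[
(S^{-1})_{ij}=\lambda^{-4}\delta_{ij}\one_{\{k_i\ge3\}}+\kappa^{1-m_i-m_j}C_{ij}(\lambda),
\]
where $C=O_1(1)$ is symmetric. The matrix $(-C_{ij})_{i,j\in I}$ converges as $\lambda\to0$ to a real, positive definite matrix.
\end{lemma}

\begin{proof}
Separate the grades $0,1,2$ from the grades $3,4$, and write
\[
\Sigma=\begin{bmatrix}\Sigma_a&\Sigma_b\\ \Sigma_b^T&\Sigma_c\end{bmatrix}.
\]
Separating grade $0$ from the grades $1,2$ in the first block, Lemma~\ref{lem:S} gives
\[
\Sigma_a(0)=\begin{bmatrix}\gamma&\ell^T\\ \ell&-N\end{bmatrix}.
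\]
For a real vector $\xi$ put $\psi_k=\sum_{k_i=k}\xi_if_i$. Then
\[
N\xi\cdot\xi=\gamma(p^1_{\psi_1},p^1_{\psi_1})+\gamma(p^2_{\psi_2},p^2_{\psi_2}),\qquad\ell\cdot\xi=c_{\psi_1}+\gamma(1,p^2_{\psi_2}).
\]
If both expressions vanish, then $p^1_{\psi_1}=p^2_{\psi_2}=0$ and $c_{\psi_1}=0$. Hence $\psi_1\in\cN_2$ and $\psi_2\in\cN_3$, which forces $\xi=0$. So the Schur complement $-N-\gamma^{-1}\ell\ell^T$ is negative definite. It follows that $X=\Sigma_a^{-1}$ exists and is $O_1(1)$ for small $\lambda$. It also follows that
\begin{equation}\label{eq:Xneg}
X(0)\text{ is negative definite on the real vectors whose component of grade $0$ vanishes.}
\end{equation}

Let $\Lambda=\diag(\kappa^{k_i})$, and let $\Omega=\diag(\kappa^{2k_i-5})_{k_i\ge3}$, which is $O_1(\lambda)$. Since $\lambda^4=-\kappa^4$,
\[
S=\kappa^{-1}\Lambda\widetilde S\Lambda,\qquad\widetilde S=\begin{bmatrix}\Sigma_a&\Sigma_b\\ \Sigma_b^T&\Sigma_c-\Omega^{-1}\end{bmatrix}.
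\]
Put $Y=\Sigma_c-\Sigma_b^TX\Sigma_b=O_1(1)$. For small $\lambda$ we may define
\[
Z=(Y-\Omega^{-1})^{-1}=-(1-\Omega Y)^{-1}\Omega=-\Omega-\Omega Y(1-\Omega Y)^{-1}\Omega .
\]
Block inversion now gives
\[
\widetilde S^{-1}=\begin{bmatrix}X+X\Sigma_bZ\Sigma_b^TX&-X\Sigma_bZ\\-Z\Sigma_b^TX&Z\end{bmatrix}
=\begin{bmatrix}0&0\\0&-\Omega\end{bmatrix}+\begin{bmatrix}1&0\\0&\Omega\end{bmatrix}C\begin{bmatrix}1&0\\0&\Omega\end{bmatrix},
\]
where
\[
C=\begin{bmatrix}X&X\Sigma_b\\ \Sigma_b^TX&-Y\end{bmatrix}+O_1(\lambda).
\]
Multiplying by $\Lambda^{-1}$ on both sides, and by $\kappa$, yields the formula for $S^{-1}$.

Up to $O(\lambda)$, the entries of $C$ indexed by $I$ involve only entries of $\Sigma$ with grades at most $3$. So they have real limits. For a real vector $\xi=(\xi',\xi'')$ supported in $I$,
\[
\lim_{\lambda\to0}(-C\xi\cdot\xi)=-X(0)\zeta\cdot\zeta+\gamma(p^3_{\psi_3},p^3_{\psi_3}),\qquad\zeta=\xi'+\Sigma_b(0)\xi'' .
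\]
The component of $\zeta$ of grade $0$ vanishes, because the entries of $\Sigma(0)$ with grades $(0,3)$ do. So both terms are nonnegative by \eqref{eq:Xneg}. If the second term vanishes, then $\psi_3\in\cN_4$, so $\xi''=0$. If the first vanishes as well, then $\xi'=\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For small $\lambda$ the operator $A$ is invertible on $\cH$. If $u\in C_0$ and $Au=0$, then $Vu=0$, and so $u=-R_0Vu=0$. Hence $A$ is invertible on $C_0$ too. From $R_V(x,y)=R_0(x,y)-\la r_x,A^{-1}r_y\ra_V$ and \eqref{eq:Ainv} we obtain
\begin{equation}\label{eq:RV}
R_V(x,y)=R_0(x,y)-\la r_x,\cG r_y\ra_V-\sum_{i,j}\Psi_i(x)(S^{-1})_{ij}\Psi_j(y),\qquad\Psi_i=R_0Vg_i .
\end{equation}

The first term is admissible. The second is $R_0V\cG r_y(x)$. Here $\cG r_y=O_1(\lambda^{-1})$ in $C_b$ and $\int V\cG r_y=0$. By Lemma~\ref{lem:moment} i), this term is $\tO(\lambda^{-1})$ in $x$, uniformly in $y$. It is symmetric in $x$ and $y$, so it is admissible.

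In the same way, \eqref{eq:h} gives $R_0V\cG h_i=\tO(\lambda^{k_i-1})$. For $k_i\le1$ we have $R_0Vf_i=\tO(\lambda^{k_i-1})$ by Lemma~\ref{lem:moment} i). For $k_i\ge2$ we have $R_0Vf_i=-f_i+DVf_i$, and Lemma~\ref{lem:moment} ii) applies. Therefore
\begin{equation}\label{eq:Psi}
\Psi_i=-\one_{\{k_i\ge2\}}f_i+\tO(\lambda^{k_i-1}).
\end{equation}
When $k_i\ge2$ we have $|f_i|\les\la x\ra^{-1}$, so $f_i=\tO(1)$. Hence \eqref{eq:Psi} implies
\begin{equation}\label{eq:Psi2}
\Psi_i=-\one_{\{i\in I\}}f_i+\tO(\lambda^{m_i-1}).
\end{equation}

We now insert Lemma~\ref{lem:Sinv} in \eqref{eq:RV}. In the terms containing $C$ we use \eqref{eq:Psi2}. The products $f_i(x)f_j(y)$ give the first sum in \eqref{eq:Rs}, with $M=(-C_{ij})_{i,j\in I}$. The mixed products have the form of the second sum. The remaining products are admissible by \eqref{eq:prod}.

In the term $-\lambda^{-4}\sum_{k_i\ge3}\Psi_i(x)\Psi_i(y)$ we use \eqref{eq:Psi}. The leading part is $-\lambda^{-4}P_0$. The mixed products are $f_i(x)\tO(\lambda^{k_i-5})$ and their transposes. They belong to the second sum in \eqref{eq:Rs} if $k_i=3$, and they are admissible if $k_i=4$. The remaining products are admissible.
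\end{proof}

\section{Low energy dispersive estimates}\label{sec:low}

Since $P_0$ is real, Theorem~\ref{thm:exp} gives $E=\im R_s+\im R_a$ for $0<\lambda\le\lambda_1$. Let $\chi_1(\lambda)=\chi(2\lambda/\lambda_1)$, and define
\begin{equation}\label{eq:Ft}
F_t(x,y)=\frac4\pi\int_0^\infty e^{-it\lambda^4}\lambda^3\chi_1(\lambda)\im R_s(\lambda)(x,y)\,d\lambda .
\end{equation}

\begin{prop}\label{prop:F}
The operator $F_t$ has rank at most $2d$, and $|F_t(x,y)|\les\la t\ra^{-1/4}\la x-y\ra^{-1}$. As $t\to\pm\infty$, the kernel $|t|^{1/4}F_t(x,y)$ converges uniformly to $e^{\mp i\pi/8}\mathcal L(x,y)$, where
\[
\mathcal L(x,y)=\frac{2\sqrt2}\pi\,\Gamma\Big(\frac54\Big)\sum_{i,j\in I}M_{ij}(0)f_i(x)f_j(y).
\]
\end{prop}

\begin{proof}
The $f_i$ are real. So $F_t$ is a sum of $2d$ products of a function of $x$ and a function of $y$, in each of which one factor is some $f_i$ with $i\in I$.

Next, $R_s=O_1(\lambda^{-3})$, and we claim that $R_s=O_*(\lambda^{-3}\la x-y\ra^{-1})$. For the first sum in \eqref{eq:Rs} this follows from $|f_i|\les\la x\ra^{-1}$. For $f_i(x)\eta_i(\lambda,y)$, we use the decay of $f_i$ when $|x|\ge|y|$, and the bound $\eta_i=O_*(\lambda^{-3}|y|^{-1})$ when $|y|>|x|$. The estimate for $F_t$ now follows from absolute convergence when $|t|\le1$, and from Lemma~\ref{lem:osc} ii) when $|t|>1$.

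Let $m=\lambda^3\chi_1\im R_s$, so that $m=O_1(1)$. Since $\kappa^{-3}=e^{3\pi i/4}\lambda^{-3}$, we have
\[
m(\lambda,x,y)\longrightarrow2^{-1/2}\sum_{i,j\in I}M_{ij}(0)f_i(x)f_j(y)\qquad\text{as }\lambda\to0,
\]
uniformly in $x$ and $y$. For $\pm t>0$,
\[
|t|^{\frac14}F_t(x,y)=\frac4\pi\int_0^\infty e^{\mp is^4}m(s|t|^{-\frac14},x,y)\,ds .
\]
By one integration by parts, the region $s>N$ contributes $O(N^{-3})$, uniformly in $t,x,y$. We may therefore pass to the limit under the integral. It remains to recall that $\int_0^\infty e^{\mp is^4}ds=e^{\mp i\pi/8}\Gamma(5/4)$.
\end{proof}

The next bound is needed only for part iv) of Theorem~\ref{thm:main}. Let $\iota=0$ if $d=0$, and $\iota=1$ otherwise.

\begin{prop}\label{prop:der}
For $0<\lambda\le\lambda_1$ we have $E=O_1(\lambda^{-1-2\iota})$ and $\lambda\partial_\lambda E=O_*(\lambda^{-1-2\iota})$.
\end{prop}

\begin{proof}
The first bound is contained in Theorem~\ref{thm:exp}. For the second we use \eqref{eq:deriv} with $W=V$. By \eqref{eq:Ainv},
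\[
\nu_y=\delta_y-V\cG r_y-\sum_ia_i(y)\,V(f_i-\cG h_i),\qquad a_i(y)=\sum_j(S^{-1})_{ij}\Psi_j(y).
\]
By \eqref{eq:Psi2}, $\Psi_j=O_1(\lambda^{m_j-1-\iota})$. Together with Lemma~\ref{lem:Sinv} and \eqref{eq:Psi}, this gives
\[
a_i(y)=-\lambda^{-4}\one_{\{k_i\ge3\}}f_i(y)+O_1(\lambda^{-m_i-\iota}).
\]
Observe that $m_i\le1+\iota$ and $Vf_i\in\cM_{m_i}$. Also, $\cG r_y$ and $a_i\cG h_i$ lie in $\cH_r$ and are $O_1(\lambda^{-1-\iota})$ in $C_b$. Consequently
\[
\nu_y=\lambda^{-4}VP_0(\cdot,y)+\sum_{k=0}^{1+\iota}\lambda^{-k-\iota}\mu_{k,y},\qquad\mu_{k,y}\in\cM_k .
\]
Apart from the point mass $\lambda^\iota\delta_y$ in $\mu_{0,y}$, we have $\mu_{k,y}(z)=O_1(G_k(z))$ for fixed functions $G_k$ with $\la z\ra^kG_k\in L^1$. Moreover $Vf_i\in\cM_{4-\iota}$ whenever $k_i\ge3$.

By \eqref{eq:taylor} and Lemma~\ref{lem:kernel} iii), such elements of $\cM_k$ and $\cM_l$ contribute $O_*(\lambda^{k+l-1})$ to \eqref{eq:deriv} when $k+l\le5$. So the terms with two factors $\mu$ are $O_*(\lambda^{-1-2\iota})$. The terms with one such factor are
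\[
\lambda^{-4-k-\iota}\,O_*(\lambda^{k+3-\iota})=O_*(\lambda^{-1-2\iota}).
\]
By \eqref{eq:q}, the remaining term is
\[
\lambda^{-8}\sum_{k_i,k_j\ge3}f_i(x)f_j(y)\,\lambda\partial_\lambda q_{ij}=4\lambda^{-4}P_0(x,y)+O_*(\lambda^{-1-2\iota}).
\]
Taking imaginary parts proves the claim.
\end{proof}

\section{The perturbed evolution away from zero energy}\label{sec:high}

We first show that every obstruction at a positive energy is a rapidly decreasing eigenfunction. Only the integrability of $V$ is needed for this.

\begin{lemma}\label{lem:emb}
Let $V\in L^1$ be real, let $W=V+\Pi$ be as in Section~\ref{sec:free}, and fix $\lambda>0$. The null space of $1+R_0(\lambda)W$ in $C_0$ is the eigenspace of $\Delta^2+W$ at $\lambda^4$. It is finite dimensional, and its elements are $O(\la x\ra^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
An eigenfunction $u$ lies in $H^2\subset C_0$. With $z=\lambda^4+i\epsilon$ it satisfies
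\[
u=-(\Delta^2-z)^{-1}Wu-i\epsilon(\Delta^2-z)^{-1}u .
\]
As $\epsilon\downarrow0$, the last term tends to zero in $L^2$, because $\Delta^2$ has no eigenvalues. Hence $u+R_0Wu=0$. The null space is finite dimensional because $R_0W$ is compact.

Conversely, let $u\in C_0$ satisfy $u=-R_0\mu$ with $\mu=Wu\in L^1$. Since $\int u\bar\mu\,dx$ is real,
\[
0=\iint\frac{\sin\lambda|x-y|}{|x-y|}\mu(y)\overline{\mu(x)}\,dx\,dy=\frac\lambda{4\pi}\int_{S^2}|\widehat\mu(\lambda\omega)|^2\,d\omega .
\]
So $\widehat\mu$ vanishes on the sphere of radius $\lambda$. Choose a smooth function $\zeta$ with $\zeta(s)=1$ for $s\ge\frac12$ and $\zeta(s)=0$ for $s\le-\frac12$. For $|x|\ge1$ put
\[
v_x(y)=\frac i{16\pi^2\lambda}\int_{S^2}e^{i\lambda\omega\cdot(x-y)}\zeta\Big(\omega\cdot\frac x{|x|}\Big)\,d\omega .
\]
Then $|v_x|\les1$ and $\int v_x\mu\,dy=0$.

Suppose that $|y|\le|x|/2$, so that the angle between $x$ and $x-y$ is at most $\pi/6$. In polar coordinates about the direction of $x-y$, the integral over $S^2$ becomes $2\pi\int_{-1}^1e^{i\lambda|x-y|s}\widetilde\zeta(s)\,ds$. Here $\widetilde\zeta$ is smooth with uniform bounds. It equals $1$ for $s\ge\sqrt3/2$ and vanishes for $s\le-\sqrt3/2$. Repeated integration by parts gives
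\[
v_x(y)=\frac{e^{i\lambda|x-y|}}{8\pi\lambda^2|x-y|}+O(|x|^{-N})=R_0(x,y)+O(|x|^{-N}).
\]
Since $u(x)=-\int(R_0(x,y)-v_x(y))\mu(y)\,dy$, we conclude that
\[
|u(x)|\le C_N|x|^{-N}+C\int_{|y|>|x|/2}|V(y)u(y)|\,dy .
\]
Thus $U(R)=\sup_{|x|\ge R}|u(x)|$ satisfies $U(R)\le C_NR^{-N}+2^{-N-1}U(R/2)$ for all sufficiently large $R$. Iteration shows that $R^NU(R)$ is bounded. In particular $u\in L^2$. Also $(\Delta^2-\lambda^4)u=-\mu\in L^1\subset H^{-2}$. So $u\in H^2$, and $u$ is an eigenfunction.
\end{proof}

\begin{prop}\label{prop:high}
Assume \eqref{eq:V}. On $\lambda\ge\lambda_1/2$, the spectral measure of $H$ consists of finitely many atoms of finite rank and an absolutely continuous part $\frac4\pi\lambda^3E(\lambda,x,y)\,d\lambda$. The kernel $E$ is admissible, and $\lambda\partial_\lambda E=O_*(\lambda^{-1})$.
\end{prop}

\begin{proof}
By compactness and a partition of unity, it suffices to argue near each point $\lambda_0\in[\lambda_1/2,\infty]$.

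Near $\lambda_0=\infty$ we take $W=V$. The norm of $R_0V$ on $C_0$ is $O(\lambda^{-1})$, so $1+R_0W$ has a uniformly bounded inverse.

For finite $\lambda_0$, let $\Pi$ be the eigenprojection of $H$ at $\lambda_0^4$, which may be zero, and let $W=V+\Pi$. Lemma~\ref{lem:emb} shows that $\Pi$ is of the type allowed in Section~\ref{sec:free}. The operator $H+\Pi$ has no eigenvalue at $\lambda_0^4$. By Lemma~\ref{lem:emb} and the Fredholm alternative, $1+R_0W$ is invertible at $\lambda_0$, and therefore in a neighborhood of $\lambda_0$. The operators $H$ and $H+\Pi$ agree on the range of $1-\Pi$. So near $\lambda_0$ their spectral measures differ only by the atom $\Pi$.

In both cases we may take $E=\im R_W$. We have $(1+R_0W)^{-1}=O_1(1)$, and hence $R_W=O_1(\lambda^{-1})$. It follows that
\[
[WR_W(\cdot,y)](z)=O_1(\lambda^{-1}G(z)),\qquad G(z)=|V(z)|+\la z\ra^{-5}.
\]
Now \eqref{eq:deriv} gives $\lambda\partial_\lambda R_W=O_*(\lambda^{-1})$. Since $\lambda\gtrsim1$, we also have
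\[
R_0(x,z)=O_*(\lambda^{-1}\la x-z\ra^{-1})=O_*(\lambda^{-1}\la z\ra\la x\ra^{-1}).
\]
As $\la z\ra G\in L^1$, the symmetric kernel $R_W-R_0=-R_0WR_W$ is $\tO(\lambda^{-1})$ in each variable. Hence $R_W$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spectral assertions follow from Theorem~\ref{thm:exp}, Proposition~\ref{prop:high} and Lemma~\ref{lem:class}. The first two also show that
\[
E=\chi_1\im R_s+E_a\qquad\text{on }(0,\infty),
\]
where $E_a$ is admissible. Insert the cutoff $\chi(\lambda/N)$ in \eqref{eq:stone}. One integration by parts shows that the integrals converge as $N\to\infty$, uniformly in $x$ and $y$. So the limit is the kernel of $e^{-itH}P_{ac}(H)$.

Apply Lemma~\ref{lem:osc} i) with $\theta=1$, and Lemma~\ref{lem:osc} ii) with $\theta=2$. They bound the contribution of $E_a$ by a multiple of
\[
\min\big(|t|^{-\frac34},\,|t|^{-\frac12}|x-y|^{-1}\big)\les\mathcal B_t(x,y).
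\]
The other term contributes $F_t$, which vanishes when $d=0$. Parts i)--iii) now follow from Proposition~\ref{prop:F}. The operator $\mathcal L$ is nonnegative and has rank $d$, because $M(0)$ is positive definite and the $f_i$ are linearly independent.

For iv) we multiply the integrand by $\lambda^\alpha\chi(\lambda/N)$ and apply Lemma~\ref{lem:osc} iii). For $(1-\chi_1)E$ we take $\theta=1-\alpha$ and use Proposition~\ref{prop:high}. For $\chi_1E$ we take $\theta=1+2\iota-\alpha$ and use Proposition~\ref{prop:der}.
\end{proof}

\section{Classification of the zero energy solutions}\label{sec:class}

For rapidly decaying potentials, most of the following lemma is contained in \cite[Section 7]{EGT}. Under \eqref{eq:V} alone, the decay of $\psi$ and the existence of the moments of $V\psi$ have to be proved together.

\begin{lemma}\label{lem:class}
Assume \eqref{eq:V}.
\begin{enumerate}[i)]
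\item If $\psi\in\cN_k$, then $\psi\in C_b$, $V\psi\in\cM_k$, and $\psi+G_0V\psi$ is a constant $c_\psi$. This constant vanishes if $k\ge2$.
\item For $k\le3$, a solution $\psi\in\cN_k$ belongs to $\cN_{k+1}$ if and only if $c_\psi=0$ and the moments of $V\psi$ of order $k$ vanish.
\item The space $\cN_2$ consists of the elements of $\cN_1$ that tend to zero at infinity. The space $\cN_3$ consists of the real elements of the zero eigenspace of $H$.
\item We have $\dim\cN_1<\infty$ and $d\le16$. If $V\neq0$, then $\psi\mapsto V\psi$ is injective on $\cN_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in\cN_1$ and $|\alpha|=j\le3$, and suppose that $\la x\ra^jV\psi\in L^1$. Test the equation against $x^\alpha\chi(|x|/R)$. Since $\Delta^2x^\alpha=0$, we find
\begin{equation}\label{eq:test}
\Big|\int x^\alpha V\psi\,dx\Big|\les\liminf_{R\to\infty}R^{j-4}\int_{R<|x|<2R}|\psi|\,dx .
\end{equation}
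If $\psi\in\cN_k$, then $\la x\ra^kV\psi\in L^1$ by \eqref{eq:V}, and the right side vanishes for $j<k$. So $V\psi\in\cM_k$. In particular,
\[
G_0V\psi(x)=-\frac1{8\pi}\int\big(|x-z|-|x|\big)V(z)\psi(z)\,dz
\]
is bounded and continuous. The bounded biharmonic function $\psi+G_0V\psi$ is constant. If the first moments of $V\psi$ vanish, we may add $z\cdot x/|x|$ inside the parentheses. Dominated convergence then shows that
\begin{equation}\label{eq:limit}
\psi(x)\to c_\psi\quad\text{as }|x|\to\infty .
\end{equation}
This proves i), and also the necessity of the conditions in ii).

For their sufficiency, write $\psi=-G_0V\psi$, and subtract from $|x-z|$ its Taylor polynomial of degree $k$ in $z$. The difference is $O(|z|^{k+1}|x|^{-k})$ for $|z|\le|x|/2$, and it is $O(|z|^k|x|^{1-k})$ otherwise. Hence
\[
|x|^k|\psi(x)|\les\int|z|^k\min(|x|,|z|)\,|V\psi|(z)\,dz .
\]
For $R>0$ let $U_R=\sup_x|x|^{k-1}\min(|x|,R)|\psi(x)|$. This is finite because $\psi\in\cN_k$. We use the inequality
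\[
\min(|x|,R)\min(|x|,|z|)\le|x|\min(|z|,R).
\]
It gives, for every $L>0$ and with a constant independent of $R$ and $L$,
\[
U_R\les\int|z|^k\min(|z|,R)|V\psi|\,dz\le\int_{|z|\le L}|z|^{k+1}|V\psi|\,dz+U_R\int_{|z|>L}|z||V|\,dz .
\]
Fix $L$ so large that the last term can be absorbed, and let $R\to\infty$. This proves $\psi\in\cN_{k+1}$.

Suppose that $\psi\in\cN_1$ tends to zero or lies in $L^2$. Then the first moments of $V\psi$ vanish by \eqref{eq:test}, and $c_\psi=0$ by \eqref{eq:limit}. So $\psi\in\cN_2$ by ii). If $\psi\in L^2$, then \eqref{eq:test} with $j=2$ and ii) show that $\psi\in\cN_3$. This applies to real eigenfunctions, which are bounded. Conversely, if $\psi\in\cN_3$, then $\psi\in L^2$ and $\Delta^2\psi\in L^1\subset H^{-2}$. So $\psi\in H^2$, and $\psi$ lies in the zero eigenspace. This proves iii).

There are $6$ moments of order two and $10$ of order three, so $d\le16$ by ii). If $V=0$, then $\cN_1$ consists of the constants. Let $V\ne0$. If $V\psi=0$, then $\psi=c_\psi$, and so $\psi=0$. Thus $\cN_1$ embeds in $L^2(\la x\ra|V|dx)$. On this space, the operator $T(0)$ with kernel $-(|x-z|-|x|)V(z)/8\pi$ is Hilbert--Schmidt. Since $1+T(0)$ maps $\cN_1$ into the constants, $\cN_1$ is finite dimensional.
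\end{proof}

\section{Optimality of the decay assumption}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. The idea is that a perturbation which is small in $L^1(w(|x|)dx)$ can create a positive eigenvalue. A much smaller perturbation then turns the eigenfunction into a continuum state with an arbitrarily long lifetime.

Fix a smooth function $h>0$ on $(0,\infty)$ with $h(r)=r$ for $r\le1$ and $h(r)=e^{-r}/r$ for $r\ge2$. Let $C_1$ be a large constant, depending only on $h$, to be chosen in Lemma~\ref{lem:create}. Let $\cX$ be the set of real potentials with $|V|\le C_1\la x\ra^{-4}$ and $\int w(|x|)|V|\,dx<\infty$. It is complete in the metric $\int w(|x|)|V-V'|\,dx$. The set $\cX_0$ of compactly supported $V\in\cX$ with $\|\la x\ra^4V\|_\infty<C_1$ is dense in $\cX$, and its elements satisfy \eqref{eq:V}.

\begin{lemma}\label{lem:reg}
The potentials in $\cX_0$ with $\cN_1=\{0\}$ are dense in $\cX$. For $V$ in a dense $G_\delta$ subset of $\cX$, the equation $H\psi=0$ has no nonzero solution with $\la x\ra^{-2}\psi\in L^2$.
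\end{lemma}

\begin{proof}
Let $V\in\cX_0$ with $\int V\ne0$; such potentials are dense. Put $Qu=u-\int Vu/\int V$. For $s\neq0$, a bounded solution of $(\Delta^2+sV)\psi=0$ satisfies $\psi+sQT(0)\psi=0$, by Lemma~\ref{lem:class} i). As $QT(0)$ is compact on $\cH$, nonzero solutions exist for only countably many $s$. This proves the first claim.

For $V\in\cX_0$, every solution with $\la x\ra^{-2}\psi\in L^2$ is bounded. Indeed, the argument for \eqref{eq:test} gives $\int V\psi=0$, so $G_0V\psi$ is bounded. The tempered biharmonic function $\psi+G_0V\psi$ is a polynomial, and the weighted $L^2$ condition forces it to be constant.

Let $Z_N$ be the set of $V\in\cX$ that admit a solution with $\|\la x\ra^{-2}\psi\|_2\le1$ and $\|\psi\|_{L^2(|x|<N)}\ge1/N$. Such solutions are uniformly bounded in $H^4_{loc}$, so $Z_N$ is closed. By what we have shown, its complement is dense. The second claim follows from Baire's theorem.
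\end{proof}

The next construction is modelled on the example of a positive eigenvalue in \cite{FSWY}.

\begin{lemma}\label{lem:create}
If $C_1$ is large enough, the potentials for which $H$ has a positive eigenvalue with an eigenfunction in $L^1$ are dense in $\cX$.
\end{lemma}

\begin{proof}
Let $V\in\cX_0$ with $\cN_1=\{0\}$. By Lemma~\ref{lem:G} with $\lambda=0$, there are a real $u\in\cH$ with $\int Vu=0$ and a real constant $c$ such that
\[
u+G_0Vu+c=-8\pi(f_0+G_0Vf_0)\quad\text{in }\cH .
\]
The function $\phi=-c-G_0V(u+8\pi f_0)$ solves $H\phi=0$, and $\int V\phi=8\pi$. Since $V$ has compact support, $\phi=|x|+\phi_1$, where $\partial^\alpha\phi_1=O(|x|^{-|\alpha|})$ for large $|x|$. For large $L$ put
\[
\psi_L(x)=Lh(|x|/L)+\chi(|x|/L)\phi_1(x).
\]
Then $\psi_L=\phi$ for $|x|\le L$, and $\Delta^2\psi_L=L^{-4}\psi_L$ for $|x|\ge2L$. On the shell in between, $\psi_L\sim L$ and $|\Delta^2\psi_L|\les L^{-3}$. Once $L$ is large, the constants here depend only on $h$. Define
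\[
V_L=\begin{cases}V+L^{-4},&|x|<L,\\ L^{-4}-\Delta^2\psi_L/\psi_L,&L\le|x|\le2L,\\0,&|x|>2L.\end{cases}
\]
Then $(\Delta^2+V_L)\psi_L=L^{-4}\psi_L$ and $\psi_L\in H^4\cap L^1$. Moreover $|V_L-V|\le C_2L^{-4}\one_{\{|x|\le2L\}}$, where $C_2$ depends only on $h$. With $C_1=25C_2$ we have $V_L\in\cX$ for large $L$. Finally,
\[
\int w(|x|)|V_L-V|\,dx\les L^{-1}\sup_{r\le2L}w(r)\longrightarrow0 .
\]
The first part of Lemma~\ref{lem:reg} completes the proof.
\end{proof}

\begin{lemma}\label{lem:destroy}
For every $N>1$, the potentials for which $H$ has no eigenvalue in $[1/N,N]$ form an open dense subset of $\cX$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:emb}, the condition says that $1+R_0(\lambda)V$ is invertible on $C_0$ for all $\lambda$ in a compact interval. This is an open condition on $V\in L^1$.

For density, let $V\in\cX_0$ be supported in a closed ball $B_0$. By Theorem~\ref{thm:main}, $H$ has finitely many eigenvalues in $[1/N,N]$, each of finite multiplicity. No eigenfunction $\psi$ is supported in $B_0$. Indeed, for $u\in H^2$ supported in $B_0$ and $\tau>0$, the Plancherel and Poincar\'e inequalities give
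\[
\|e^{\tau x_1}\Delta u\|_2\ge2\tau\|\partial_1(e^{\tau x_1}u)\|_2\gtrsim\tau\|e^{\tau x_1}u\|_2 .
\]
Applying this twice gives $\tau^2\|e^{\tau x_1}\psi\|_2\les\|e^{\tau x_1}\psi\|_2$ for all $\tau$, so $\psi=0$.

Hence there are finitely many points outside $B_0$ such that no eigenfunction with eigenvalue in $[1/N,N]$ vanishes at all of them. Let $B_1,\dots,B_n$ be closed balls of a small common radius centered at these points, disjoint from each other and from $B_0$. If the radius is small enough, then by continuity and finite dimensionality the map
\begin{equation}\label{eq:inj}
\psi\mapsto\Big(\int_{B_j}e^{-i\lambda x_1}\psi(x)\,dx\Big)_{1\le j\le n}
\end{equation}
is injective on $\ker(H-\lambda^4)$ for every $\lambda^4\in[1/N,N]$.

Let $V_s=V+s\one_{B_1\cup\dots\cup B_n}$, which lies in $\cX$ for small $s$. We claim that $\Delta^2+V_s$ has no eigenvalue in $[1/N,N]$ for small $s\neq0$. Suppose otherwise. Then along a sequence of nonzero $s\to0$ there are eigenvalues $\lambda_s^4\in[1/N,N]$ and eigenfunctions $\psi_s$ with $\|\psi_s\|_\infty=1$. We have $\psi_s=-R_0(\lambda_s)V_s\psi_s$. By compactness we may assume that $\lambda_s\to\lambda$ and that $\psi_s\to\psi$ uniformly. By Lemma~\ref{lem:emb}, $\psi$ is a nonzero eigenfunction of $H$ with eigenvalue $\lambda^4$.

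The function $u_s=(-\Delta+\lambda_s^2)\psi_s$ lies in $H^2$ and satisfies
\[
(-\Delta-\lambda_s^2)u_s=-V_s\psi_s .
\]
By Rellich's theorem, an $L^2$ solution of the Helmholtz equation in the exterior of a ball vanishes there. By analyticity, $u_s$ therefore vanishes on the connected set $\R^3\setminus(B_0\cup\dots\cup B_n)$. For $j\geq1$, test the last equation against $e^{-i\lambda_sx_1}$ times a cutoff that equals one near $B_j$ and vanishes near the other balls. We obtain
\[
s\int_{B_j}e^{-i\lambda_sx_1}\psi_s\,dx=0 .
\]
Dividing by $s$ and passing to the limit contradicts the injectivity of \eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mathcal U_N$ be the set of $V\in\cX$ for which there exist a time $t>N$, a function $g\in L^1$ with $\|g\|_2=1$, and a function $\varphi\in C_c((0,\infty))$ with $0\le\varphi\le1$, such that
\begin{equation}\label{eq:UN}
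|\la e^{-itH}\varphi(H)g,g\ra_{L^2}|>\frac34,\qquad2N\varepsilon(t)\|g\|_1^2<1 .
\end{equation}
The potentials in $\cX$ are uniformly bounded, so convergence in $\cX$ implies strong resolvent convergence. Hence $\mathcal U_N$ is open. It contains every potential from Lemma~\ref{lem:create}: take $g$ to be the normalized eigenfunction, $\varphi=1$ at the eigenvalue, and $t$ large. So $\mathcal U_N$ is dense.

By Baire's theorem there is a potential $V$ that lies in every $\mathcal U_N$, in the $G_\delta$ set of Lemma~\ref{lem:reg}, and in all the sets of Lemma~\ref{lem:destroy}. This $V$ has the required spectral properties. By Lemma~\ref{lem:emb}, $1+R_0(\lambda)V$ is invertible for all $\lambda>0$. Therefore $P_{ac}(H)=\one_{(0,\infty)}(H)$.

Given $N$, choose $t$, $g$ and $\varphi$ as in \eqref{eq:UN}. Then $\la\varphi(H)g,g\ra_{L^2}>\frac34$. Since $|\one_{(0,\infty)}-\varphi|\le1-\varphi$ on $\R$, we get
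\[
|\la e^{-itH}P_{ac}(H)g,g\ra_{L^2}|\ge\frac34-\la(1-\varphi(H))g,g\ra_{L^2}>\frac12 .
\]
Consequently
\[
\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\ge\frac1{2\|g\|_1^2}>N\varepsilon(t).
\]
As $t>N$ and $N$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
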